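# A short proof of the Aguiar–Livernet interval formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguiar and Livernet proved that each partial composition in the monomial basis of the associative operad is the sum over an explicit interval of the weak order. We give a short proof, with the same endpoints. Once permutations are written as words, the top of the interval is obtained from the bottom by moving two subwords, and the theorem follows from two observations about this move. We use only Möbius inversion and the product rule for Möbius functions.

## 1. Introduction

### The theorem

Write $[n]=\{1,\dots,n\}$. For $\rho\in S_n$, let
$$\operatorname{Inv}(\rho)=\{(j,k): j<k,\ \rho_j>\rho_k\}.$$
The *weak order* on $S_n$ is inclusion of inversion sets. Let $\mu$ be its Möbius function.

Let $\Bbbk$ be any commutative ring, and let $\{F_\sigma\}$ be the standard basis of $\Bbbk S_n$. The *monomial basis* of Aguiar and Sottile [2] is defined by either of the equivalent formulas
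$$M_\sigma=\sum_{\rho\ge\sigma}\mu(\sigma,\rho)F_\rho,\qquad F_\sigma=\sum_{\rho\ge\sigma}M_\rho .$$

Fix $n,m\ge1$ and $i\in[n]$. Put $N=n+m-1$, and split $[N]$ into three classes:
$$L=[1,i-1],\qquad X=[i,i+m-1],\qquad R=[i+m,N].$$

Let $\sigma\in S_n$ and $\tau\in S_m$. The permutation $B=B_i(\sigma,\tau)\in S_N$ is obtained from $(\sigma_1,\dots,\sigma_n)$ by adding $m-1$ to each entry larger than $\sigma_i$, and replacing the entry $\sigma_i$ by $\tau_1+\sigma_i-1,\dots,\tau_m+\sigma_i-1$. The partial composition of the associative operad is the bilinear map
$$F_\sigma\circ_iF_\tau=F_{B_i(\sigma,\tau)}.$$

Aguiar and Livernet [1, §1.4] define a second permutation $T_i(\sigma,\tau)$. If $m=1$, it is $\sigma$. If $m\geq 2$, write $B(X)=[s,e]$, and take $k,l\ge0$ maximal with
$$[s-k,s-1]\subseteq B(L),\qquad [e+1,e+l]\subseteq B(R).$$
Redistribute the values in $[s-k,e+l]$ among the classes: give $[s-k+1,s-k+l]$ to $R$, give $[e+l-k,e+l-1]$ to $L$, and give the rest to $X$. Arrange the values on each class in the same relative order as in $B$. The result is $T_i(\sigma,\tau)$. Formula (2) below is a simpler description of it.

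**Theorem** (Aguiar–Livernet [1, Theorem 1.1]). *For all $\sigma\in S_n$, $\tau\in S_m$ and $i\in[n]$,*
$$M_\sigma\circ_iM_\tau=\sum_{B_i(\sigma,\tau)\le\rho\le T_i(\sigma,\tau)}M_\rho .$$

### Previous work

The only earlier proof I know is the original one [1, §§1.4–1.5]. It constructs a third map $P_i:S_N\to S_n\times S_m$ and verifies five properties:
$$P_i\text{ is order-preserving},\quad P_iB_i=\mathrm{Id},\quad P_iT_i=\mathrm{Id},\quad B_iP_i\le \mathrm{Id},\quad \mathrm{Id}\le T_iP_i. \tag{1}$$
The first of these is proved by a case analysis of the inversions that $B_iP_i$ removes from two arbitrary comparable permutations. From (1) one obtains a Galois connection whose fibers are intervals, and then the theorem.

The use of Galois connections in Möbius inversion goes back to Rota [5]; Sanchez [6] develops it for Hopf monoids. Bashkirov [3] and Koshevoy and Schechtman [4] study the compatibility of operadic composition with the weak order. To my knowledge, none of these works reproves the interval formula.

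### What is new

The contribution is a simpler proof of the full theorem. It rests on one observation, part (b) of the Lemma below:

> If the bottom of one of the intervals lies below the top of another, then it lies below the bottom of that other interval.

This can be read directly from the shape of the top element. It replaces the first three verifications in (1), including the case analysis. All that remains is to show that each permutation lies in *some* interval, which takes one sorting step. We need neither the map $P_i$ nor the disjointness of the intervals.

Some ingredients are word forms of ingredients of [1]: the order embedding in Section 2, the inversion formula (3), and the sorting step, which corresponds to $B_iP_i$. Each is proved here. The final cancellation is Rota's standard argument [5].

Sections 2 and 3 contain the entire proof. Section 4 shows that (1), and the theorems of [1] on the coradical filtration and on Dynkin's element, then follow in a few lines each.

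## 2. The two endpoints as words

For $m=1$ the theorem says $M_\sigma\circ_iF_1=M_\sigma$, which is clear. Assume from now on that $m\ge2$.

Identify a permutation $\rho$ with the word $\rho^{-1}(1)\,\rho^{-1}(2)\cdots$, in which the letter $j$ stands in place $\rho_j$. A pair of letters is then an inversion exactly when the larger letter comes first. So $h\le w$ means: *whenever a letter precedes a larger letter in $w$, it also does so in $h$.*

**The bottom.** Rename letters increasingly so that $\tau$ is a word $t$ on $X$, and $\sigma$ is a word $u*v$ on the alphabet $L<*<R$. By definition, $B_i(\sigma,\tau)$ is the word $utv$. Thus $B_i$ is a bijection from $S_n\times S_m$ onto the set $\mathcal B$ of *block words*, those in which the letters of $X$ occupy consecutive places.

The inversions of $utv$ are those of $t$, together with those of $u*v$ with $*$ replaced by each letter of $X$ in turn. Hence $B_i$ is an isomorphism from the product poset $S_n\times S_m$ onto the subposet $\mathcal B$ of $S_N$.

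**The top.** Let $g=utv$ be a block word. Write

- $u=pa$, where $a$ is the longest suffix of $u$ with all letters in $L$;
- $v=bq$, where $b$ is the longest prefix of $v$ with all letters in $R$;
- $t=xcy$, where $x$ and $y$ are single letters.

Any of $p,a,c,b,q$ may be empty. Define $g^+$ by
$$g=p\;a\,x\,c\,y\,b\;q\qquad\longmapsto\qquad g^+=p\;x\,b\,c\,a\,y\;q. \tag{2}$$

If $g=B_i(\sigma,\tau)$, then $g^+=T_i(\sigma,\tau)$. Indeed, $a$ and $b$ have lengths $k$ and $l$, and $atb$ occupies the places $[s-k,e+l]$. Within this range, (2) gives $R$ the $l$ places after the first and gives $L$ the $k$ places before the last. It also keeps the order within each class.

Call a pair of letters *mixed* if they belong to different classes. No mixed pair is inverted in $atb$. The move (2) reverses all these pairs, except that $a$ stays before $y$ and $b$ stays after $x$. It reverses no other pair. Therefore
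$$\operatorname{Inv}(g^+)=\operatorname{Inv}(g)\ \cup\ \left\{\begin{array}{c}\text{mixed pairs of letters of }atb,\text{ other than}\\ (\alpha,y)\text{ with }\alpha\in L\text{ and }(x,\beta)\text{ with }\beta\in R\end{array}\right\}. \tag{3}$$

**Example.** For $\sigma=(1,2,3)$, $\tau=(2,1)$ and $i=2$, we have $g=1324$, with $a=1$, $x=3$, $y=2$, $b=4$. So $g^+=3412$. The interval $[g,g^+]$ consists of the words $1324$, $1342$, $3124$, $3142$, $3412$.

## 3. The proof

**Lemma.**

(a) *Every $w\in S_N$ satisfies $g\le w\le g^+$ for some block word $g$.*

(b) *If $g$ and $h$ are block words and $h\le g^+$, then $h\le g$.*

*Proof.* (a) Write $w=w'zw''$, where $z$ runs from the first letter of $X$ in $w$ to the last. Let $z_L,z_X,z_R$ be the subwords of $z$ formed by the three classes, and put
$$g=w'\,z_L\,z_X\,z_R\,w''.$$
This is a block word, and $\operatorname{Inv}(w)$ consists of $\operatorname{Inv}(g)$ and the mixed inversions of $z$. So $g\le w$.

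Factor $g$ as in (2). Then $t=z_X$, and by maximality $a$ ends with $z_L$ and $b$ begins with $z_R$. So a mixed inversion of $z$ is a mixed pair of letters of $atb$. It is not one of the exceptions in (3), because $z$ begins with $x$ and ends with $y$. Hence $w\le g^+$.

(b) Each letter of $a$ precedes the larger letter $y$ in $g^+$, hence also in $h$. Since $h$ is a block word, that letter precedes all of $X$ in $h$. Likewise, each letter of $b$ follows the smaller letter $x$ in $g^+$, hence follows all of $X$ in $h$. So $h$ inverts no mixed pair of letters of $atb$. By (3), $h\le g$. ∎

*Proof of the Theorem.* Let $g=B_i(\sigma,\tau)$, and let $\mu_{\mathcal B}$ be the Möbius function of $\mathcal B\cong S_n\times S_m$. The Möbius function of a product of posets is the product of their Möbius functions [7, §3.8], so
$$M_\sigma\circ_iM_\tau=\sum_{h\in\mathcal B,\ h\ge g}\mu_{\mathcal B}(g,h)\,F_h=\sum_{w\in S_N}\Bigl(\ \sum_{h\in\mathcal B,\ g\le h\le w}\mu_{\mathcal B}(g,h)\Bigr)M_w .$$

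Fix $w$. By (a), choose a block word $f$ with $f\le w\le f^+$, taking $f=g$ if possible. By (b), a block word $h$ satisfies $h\le w$ if and only if $h\le f$. The coefficient of $M_w$ is therefore
$$\sum_{h\in\mathcal B,\ g\le h\le f}\mu_{\mathcal B}(g,h)=\begin{cases}1&\text{if }f=g,\\0&\text{otherwise.}\end{cases}$$
By our choice, $f=g$ exactly when $g\le w\le g^+$. ∎

## 4. Consequences

The results in this section are due to Aguiar and Livernet, and were not used above. We keep $m\ge2$, the case $m=1$ being trivial.

**The projection** [1, Proposition 1.2]. If $w$ lies in both $[f,f^+]$ and $[g,g^+]$, then (b) gives $f\le g\le f$. So by (a) the intervals partition $S_N$. Let $P(w)$ be the bottom of the interval containing $w$. Then $P(g)=P(g^+)=g$ and $P(w)\le w\le P(w)^+$. If $w_1\le w_2$, then $P(w_1)\le P(w_2)^+$, so $P(w_1)\le P(w_2)$ by (b). Thus $P_i=B_i^{-1}P$ has all five properties in (1).

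**The coradical filtration** [1, Theorem 2.1]. A *global descent* of $w\in S_N$ is a number $j\in[N-1]$ such that all letters greater than $j$ precede all the other letters. Equivalently,
$$d_j:=(j+1)\cdots N\,1\cdots j\ \le\ w.$$
By [2, Corollary 6.3], the $M_w$ with at most $r$ global descents span the $(r+1)$-st term of the coradical filtration of the Malvenuto–Reutenauer Hopf algebra. So the following statement shows that these spaces, indexed by $r$, form an operad filtration.

*If $g=B_i(\sigma,\tau)$ and $g\le w\le g^+$, then $w$ has at most as many global descents as $\sigma$ and $\tau$ together.*

To prove it, let $j$ be a global descent of $w$.

- If $j$ and $j+1$ both lie in $X$, then $j-i+1$ is a global descent of $\tau$, because $w$ orders $X$ as $t$ does, by (3).
- Otherwise $d_j$ is a block word, so $d_j\le g$ by (b). Hence $j$ (if $j<i$) or $j-m+1$ (if $j\ge i+m-1$) is a global descent of $\sigma$.

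This assignment is injective, which proves the statement.

**Dynkin's element** [1, §5.4]. The left-nested bracket $\theta_m=[\cdots[[1,2],3],\dots,m]$, expanded as a combination of words, satisfies
$$\theta_1=M_1,\qquad\theta_2=F_{12}-F_{21}=M_{12},\qquad \theta_{m+1}=M_{12}\circ_1\theta_m .$$
For $m\ge2$ and a word $t\in S_m$, the Theorem and (3) give $M_{12}\circ_1M_t=\sum_w M_w$, where $w$ runs over the words obtained by inserting $m+1$ into $t$ anywhere after its first letter. By induction, $\theta_m$ is the sum of $M_w$ over all words beginning with $1$. That is,
$$\theta_m=\sum_{\rho\in S_m,\ \rho(1)=1}M_\rho .$$
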